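# Neutrino Self-interactions Restore the Resonant Supernova Constraint on Sterile Neutrino Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutrinophilic scalar can generate the relic density of sterile neutrino dark matter (SνDM). The existing SN 1987A constraint on this mechanism relies on scalar decays and disappears at small coupling $\lambda$. We show that the scalar opens a second cooling channel whose luminosity is independent of $\lambda$. Resonant conversion of antineutrinos is normally quenched by the lepton asymmetry it leaves behind. A real scalar erases this asymmetry, and a complex scalar caps the neutrino chemical potential at about half the scalar mass. For an analytic core profile peaking at 60 MeV, the cooling criterion then excludes all three benchmarks of the earlier analysis for $\mu$ or $\tau$ flavor, down to $\lambda=10^{-5}({\rm MeV}/m_\phi)^{1/2}$. This covers the small-coupling branch of the relic target for $m_\phi$ up to 50–100 MeV. For a real scalar and a 50 keV sterile neutrino, the limit is $\sin^22\theta<2.7\times10^{-15}$. The real-scalar limits are 7–40 times weaker for a 30 MeV core.

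## I. Introduction

A scalar $\phi$ that couples only to neutrinos is hard to detect in the laboratory, but it can produce SνDM in the early universe at mixing angles allowed by X-ray searches [1,2]. Milky Way satellite counts require a sterile mass $m_4\gtrsim37$ keV in this scenario [3]. Lyman-α and X-ray data largely exclude production through a heavy mediator, while production through on-shell mediator decay remains viable [4].

Chen, Sen, Tangarife, Tuckler and Zhang [5] showed that the same decay cools a core-collapse supernova (SN). Their luminosity peaks near $\lambda\sim10^{-3}$ and falls as $\lambda^2$ below it. Their excluded regions lie at $\lambda\gtrsim10^{-5}$–$10^{-4}$, and are much smaller for $\nu_\mu$ and $\nu_\tau$ than for $\nu_e$.

Reference [5] set aside conversion at the Mikheyev–Smirnov–Wolfenstein (MSW) level crossing. At larger $\lambda$, scattering was argued to interrupt it. At smaller $\lambda$, the situation was taken to be that of the model without a mediator. There the resonance would give a strong bound if antineutrinos kept their initial abundance [6]. However, their loss builds up a chemical potential that suppresses further emission [7–10], and the dark matter region is left without a robust SN constraint [8,9].

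We find that neither obstacle applies over a wide range of small couplings. Collisions broaden the resonance without changing its yield. A coupling far too weak to affect neutrino refraction is enough to stop the chemical potential from growing.

Several ingredients are known separately. Lepton-number violation drives neutrino chemical potentials to zero during collapse [11]. Reddy and Zhou showed that a scalar carrying lepton number condenses in a proto-neutron star [12]. The insensitivity of a level crossing to damping was established in Ref. [13], and related results appear in cosmological SνDM production [14]. The new results here are bounds on the chemical potential in the presence of sterile emission, a bound on the mediator's effect on the resonance, and the exclusion that follows.

Section II derives the cooling rate and the bounds on the asymmetry. Section III gives the limits and compares them with the relic target. Section IV discusses their limitations.

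## II. The formalism

### A. Model

One active flavor $\nu$ mixes with the singlet and couples to the scalar:

$$
\nu_4=\nu_s\cos\theta+\nu\sin\theta,\qquad \mathcal L\supset\tfrac12\lambda\,\nu\nu\phi+{\rm h.c.}\tag{2.1}
$$

We treat a complex $\phi$, which conserves lepton number and is the case computed in Ref. [5], and a real $\phi$, which violates it. In both cases the partial width into $\nu\nu$ is $\Gamma_0=\lambda^2m_\phi/32\pi$. The flavor is $\mu$ or $\tau$ until Sec. III C.

As in Ref. [5], the star is spherical and neutrinos are in local thermal equilibrium. We also neglect muons, gravitational redshift and a scalar quartic coupling. The neutrino and antineutrino occupations are

$$
f=\frac1{e^{(E-\mu)/T}+1},\qquad \bar f=\frac1{e^{(E+\mu)/T}+1}.
$$

The chemical potential starts at zero and is driven to $\mu\ge0$ by the loss of antineutrinos.

### B. Level crossing in the presence of collisions

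The weak potential of an antineutrino is

$$
V=\frac{G_F}{\sqrt2}\,(y\,n_B-4n_L),\qquad n_L\equiv n_\nu-n_{\bar\nu}=\frac{\mu T^2}{6}\left(1+\frac{\mu^2}{\pi^2T^2}\right),\tag{2.2}
$$

where $y=Y_n-2Y_{\nu_e}$. We assume that $V$ decreases outward. Along a ray with path length $\ell$, the active–sterile density matrix obeys [15]

$$
\frac{d\varrho}{d\ell}=-i[H,\varrho]-\frac\Gamma2\{P_a,\varrho-\bar f\},\qquad
H=\begin{pmatrix}V-\Delta&b\\ b&0\end{pmatrix}.\tag{2.3}
$$

Here $\Delta=m_4^2/2E$, $b=\frac12\Delta\sin2\theta$, and we have set $\cos2\theta=1$. The matrix $P_a$ projects on the active state, and $\Gamma$ is the total relaxation rate from weak and $\phi$ interactions.

The layer where $V\simeq\Delta$ is thin compared with the scale height (Appendix A). Within it, $\bar f$ and $\Gamma$ are constant and $V-\Delta=\kappa\ell$. The matrix $\sigma=\varrho-\bar f$ then evolves as $\sigma\to U\sigma U^\dagger$, where $U$ is generated by $H-i\Gamma P_a/2$. Before the layer, only $\sigma_{ss}$ is nonzero.

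This is the Landau–Zener problem with one decaying level. Its exact solution gives the survival probability of the stable level as $|U_{ss}|^2=\exp(-2\pi b^2/|\kappa|)$ for every $\Gamma\ge0$ [13]. The sterile occupation therefore changes according to

$$
\bar f-f_s^{\rm out}=(\bar f-f_s^{\rm in})\,e^{-2\pi b^2/|\kappa|}.\tag{2.4}
$$

As a check, the collisional conversion rate $b^2\Gamma/(\kappa^2\ell^2+\Gamma^2/4)$ integrates over $\ell$ to the same exponent. The yield does not depend on whether the mean free path is longer or shorter than the resonance.

### C. Resonant cooling rate

The resonant energy at radius $r$ and the radial exponent in Eq. (2.4) are

$$
E_r=\frac{m_4^2}{2V},\qquad \tau=\frac\pi2\sin^22\theta\,\frac{V^2}{|dV/dr|}.\tag{2.5}
$$

A ray leaving the resonant sphere with direction cosine $c$ has crossed it twice, so it carries occupation $\bar f\,(1-e^{-2\tau/c})$. Equation (2.5) gives $\tau\,dE_r=\frac\pi4m_4^2\sin^22\theta\,dr$. The luminosity is thus

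$$
\begin{aligned}
L&=\frac1\pi\int dE_r\,r^2E_r^3\,\bar f\int_0^1dc\,c\,(1-e^{-2\tau/c})\\
&=\frac{m_4^2\sin^22\theta}{2}\int dr\,r^2E_r^3\,\bar f(E_r)\,S(\tau),
\end{aligned}\tag{2.6}
$$

where

$$
S(\tau)=\frac1{2\tau}\int_0^1dc\,c\,(1-e^{-2\tau/c})\le1\tag{2.7}
$$

accounts for saturation and reconversion. The first line of Eq. (2.6) shows that $L$ increases with $\theta$ on a fixed background. We omit nonresonant emission.

The mediator also contributes to the potential. Appendix A shows that this shifts the resonant energy to a value $E$ and multiplies the integrand by a factor $Z$, with

$$
1-\delta_r-\delta_n\le \frac{E}{E_r}\le1+\delta_r,\qquad Z\ge\frac1{1+2\delta_r}.\tag{2.8}
$$

The parameters are

$$
\delta_r=\frac{\lambda^2T^2}{5m_4^2},\qquad
\delta_n=\frac{\lambda^2}{m_4^2}\times
\begin{cases}
T^2/16,&\text{real }\phi,\ \mu=0,\\[2pt]
T^2/24+\mu^2/8\pi^2+n_\phi/2m_\phi,&\text{complex }\phi,
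\end{cases}
$$

where $n_\phi$ is the density of the scalars that decay into $\nu\nu$.

### D. Lepton asymmetry in the presence of the mediator

Each escaping sterile neutrino leaves one unit of lepton number behind. Since $x^2/(e^x+1)<1/2$, the rate per volume obeys

$$
\dot N=\frac{m_4^2\sin^22\theta}{8\pi}E_r^2\,\bar f\,S\le\frac{m_4^2\sin^22\theta\;T^2}{16\pi}.\tag{2.9}
$$

Without a sink, the layers with $E_r\sim2T$ reach $\mu\sim T$ in a time of order $8T/(m_4^2\sin^22\theta)$. This is a few milliseconds even for $m_4=21$ keV and $\sin^22\theta\sim10^{-13}$. A bound on $\mu$ is therefore needed before Eq. (2.6) can be used.

We restrict to

$$
m_\phi\ge5\ {\rm MeV},\qquad \lambda^2m_\phi\ge10^{-10}\ {\rm MeV}.\tag{2.10}
$$

The first condition is roughly the nucleosynthesis limit for a complex scalar [16]. The second gives $\Gamma_0\ge1.5\times10^9\ {\rm s^{-1}}$.

**Complex mediator.** In equilibrium, Bose statistics requires $2\mu\le m_\phi$, with any excess lepton number stored in a condensate [12]. We now show that essentially the same cap holds without assuming that the scalars are in equilibrium.

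Let $g$ be the occupation of the scalars that decay into $\nu\nu$, with momentum $k$ and energy $\epsilon$. At order $\lambda^2$, along a scalar trajectory,

$$
\frac{dg}{dt}=\Gamma_0\frac{m_\phi}{\epsilon}\Big\langle f_1f_2(1+g)-(1-f_1)(1-f_2)\,g\Big\rangle .\tag{2.11}
$$

The average is uniform over $E_1\in[(\epsilon-k)/2,(\epsilon+k)/2]$, with $E_2=\epsilon-E_1$. Replacing $g$ by $1+g$ in the loss term gives

$$
\frac{d\ln(1+g)}{dt}\ge\Gamma_0\frac{m_\phi}\epsilon\langle f_1+f_2-1\rangle
\ge\Gamma_0\frac{m_\phi}\epsilon\tanh\frac{\mu-(\epsilon+k)/2}{2T}.\tag{2.12}
$$

The second step uses the fact that $f$ decreases with energy.

Take all modes with $k\le k_0=1$ MeV at a given point, and trace them back for $t_0=1\ \mu$s. For a gravitational acceleration below $3\times10^{14}\ {\rm cm/s^2}$, their momenta stay below $k_*=k_0+0.011\,m_\phi$. They travel less than 65 m, so $T$ and $\mu$ can be treated as constant. Define

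$$
\epsilon_*=\sqrt{k_*^2+m_\phi^2},\qquad E_*=\frac{\epsilon_*+k_*}2\le0.51\,m_\phi+0.6\ {\rm MeV}.
$$

If $\mu>E_*$, Eq. (2.12) makes $1+g$ grow exponentially in every one of these modes, whatever its initial value. Together the modes cannot hold more than $n_\phi$, so

$$
\tanh\frac{\mu-E_*}{2T}\le\frac{\epsilon_*}{m_\phi\Gamma_0t_0}\ln\left(1+\frac{6\pi^2n_\phi}{k_0^3}\right).\tag{2.13}
$$

The logarithm is below 23.5 even if the scalars have a mass density of $3\times10^{14}\ {\rm g/cm^3}$. With $\epsilon_*/m_\phi\le1.023$ and $\Gamma_0t_0\ge1510$, the right side is below 0.016. Hence $\mu\le E_*+0.032\,T$, and for $T\le60$ MeV

$$
\mu\le\mu_{\max}\equiv0.51\,m_\phi+2.6\ {\rm MeV}.\tag{2.14}
$$

This bound does not depend on $\theta$ or on how lepton number diffuses.

**Real mediator.** Equation (2.11) now has a second channel, with $f\to\bar f$. Let $A_\pm$ be the coefficients of $1+g$ in the $\nu\nu$ and $\bar\nu\bar\nu$ channels. The corresponding loss coefficients are $D_\pm=A_\pm e^{(\epsilon\mp2\mu)/T}$.

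Under Eq. (2.10), thermal scalars relax within tens of metres. Thus $g$ takes its local stationary value $(A_++A_-)/(D_++D_--A_+-A_-)$. Each net reaction $\nu\nu\to\phi\to\bar\nu\bar\nu$ removes four units of lepton number. The removal rate per mode is

$$
4\,\frac{A_+D_--A_-D_+}{D_++D_--A_+-A_-}
=\frac{8\mu}{T}\,\frac{D}{e^{\epsilon/T}-1}\left[1+O(\mu^2/T^2)\right],\tag{2.15}
$$

where $D$ is the common value of $D_\pm$ at $\mu=0$.

With $a_i=e^{-E_i/T}$, we have $(1+a_1)(1+a_2)(1-a_1a_2)\le2(1-a_1^2a_2^2)\le2$. It follows that

$$
\frac{D}{e^{\epsilon/T}-1}\ge\frac{\Gamma_0}{2}\,\frac{m_\phi}{\epsilon}\,e^{-\epsilon/T}.
$$

Integrating over modes, the sink is at least $\mu\lambda^2m_\phi^3K_1(m_\phi/T)/16\pi^3$. It balances the source (2.9) at

$$
\frac\mu T\le\frac{\pi^2m_4^2\sin^22\theta\;T}{\lambda^2m_\phi^3K_1(m_\phi/T)}.\tag{2.16}
$$

Take $m_4^2\sin^22\theta\le3.5\times10^{-15}\ {\rm MeV^2}$, $T$ between 10 and 60 MeV, and $z=m_\phi/T\le11$. Then $z^2K_1(z)\ge7.8\times10^{-4}$, and Eq. (2.10) gives $\mu/T<0.05$. This justifies the linearization, and we may set $\mu=0$.

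## III. Results

### A. Supernova cooling limit at small coupling

We use the criterion of Ref. [5], namely $L\le3\times10^{52}$ erg/s on the unperturbed temperature and density profiles [17]. We count only emission from outside $R_c=10$ km, where the fiducial profile of Ref. [18] is

$$
\rho=3\times10^{14}\,u^{-5}\ {\rm g/cm^3},\qquad T=T_c\,u^{-5/3},\qquad u=r/R_c .\tag{3.1}
$$

We take $y=0.7$, the neutron fraction of that profile, so that $V(R_c)=7.95$ eV at $\mu=0$.

The published profile has $T_c=30$ MeV, which we call cold. We also use $T_c=60$ MeV, which we call hot. This is the peak temperature quoted in Ref. [5] for its simulation. The two values roughly span the cold and hot Garching models of Ref. [19].

The benchmarks of Ref. [5], chosen there to lie at the X-ray limits, are

$$
(m_4,\sin^22\theta)=
\begin{cases}
(7\ {\rm keV},\ 7\times10^{-11}),&{\rm BP1},\\
(21\ {\rm keV},\ 1.4\times10^{-13}),&{\rm BP2},\\
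(50\ {\rm keV},\ 10^{-14}),&{\rm BP3}.
\end{cases}\tag{3.2}
$$

**Real mediator.** At $\mu=0$ we have $x\equiv E_r/T=x_cu^{20/3}$, where $x_c=(m_4/21.8\ {\rm keV})^2(30\ {\rm MeV}/T_c)$. Changing variables from $r$ to $x$ in Eq. (2.6) gives

$$
L=L_0\,\frac3{20}\,x_c^{3/10}J(x_c)\,\bar S,\qquad J(x_c)=\int_{x_c}^\infty\frac{x^{17/10}\,dx}{e^x+1}.\tag{3.3}
$$

Here $\bar S$ is the average of $S$ with the weight of $J$, and

$$
L_0=\tfrac12m_4^2\sin^22\theta\,R_c^3T_c^3
=4.28\times10^{63}\ \frac{\rm erg}{\rm s}\,\sin^22\theta\left(\frac{m_4}{\rm keV}\right)^2\left(\frac{T_c}{30\ \rm MeV}\right)^3 .
$$

Neither $\lambda$ nor $m_\phi$ appears. Table I lists the resulting limits, with $J$ and $\bar S$ obtained as in Appendix B.

**Table I.** Limits for a real mediator.

| $T_c$ [MeV] | $m_4$ [keV] | $x_c$ | $J$ | $\bar S\ge$ | Upper limit on $\sin^22\theta$ |
|---|---|---|---|---|---|
| 60 | 7 | 0.0514 | 1.36 | 0.98 | $2.2\times10^{-13}$ |
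| 60 | 21 | 0.462 | 1.34 | 0.99 | $1.3\times10^{-14}$ |
| 60 | 50 | 2.62 | 0.659 | 0.99 | $2.7\times10^{-15}$ |
| 30 | 7 | 0.103 | 1.36 | 0.88 | $1.6\times10^{-12}$ |
| 30 | 21 | 0.925 | 1.26 | 0.96 | $9\times10^{-14}$ |
| 30 | 50 | 5.24 | 0.121 | 0.94 | $1.0\times10^{-13}$ |

These limits apply in the window

$$
10^{-10}\,\frac{\rm MeV}{m_\phi}\le\lambda^2\le10^{-10}\left(\frac{m_4}{\rm keV}\right)^2.\tag{3.4}
$$

At its upper edge, $\delta_r+\delta_n<0.1$. Equation (2.8) then leaves at least a fraction $0.9^3/1.2>0.6$ of the emission from layers with $x\le6$. Those layers supply at least 89% of $L$ in the hot profile. The limits therefore weaken by less than a factor of two at this edge, and the correction falls as $\lambda^2T_c^2$.

The mass range follows from the condition $m_\phi\le11T$ in the same layers, where $T=T_c(x_c/x)^{1/4}$. In the hot profile it extends to 200, 340 and 530 MeV for the three sterile masses. In the cold profile it extends to at least 110 MeV.

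All three benchmarks satisfy the condition on $m_4^2\sin^22\theta$ below Eq. (2.16). The hot profile excludes all of them throughout Eq. (3.4). The cold profile excludes BP1 and BP2.

**Complex mediator.** The value of $\mu(r,t)$ below the cap is unknown, so we minimize the emission over $0\le\mu\le\mu_{\max}$ at each radius.

To bound $\delta_n$ we assume $n_\phi\le0.3\,n_B$ in the emitting layers. Accumulating that many scalars takes about 0.6 emitted antineutrinos per baryon, each of energy about $3T$. This is comparable to the entire heat content of the matter, so a layer would cool substantially first. The assumption affects only the upper edge of the window

$$
10^{-10}\,\frac{\rm MeV}{m_\phi}\le\lambda^2\le8\times10^{-13}\left(\frac{m_4}{\rm keV}\right)^2\frac{m_\phi}{\rm MeV}.\tag{3.5}
$$

For $m_\phi\le100$ MeV, this window gives $\delta_r\le0.06$ and $\delta_r+\delta_n\le0.25$.

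Let $\eta=\mu_{\max}/T$. By Eq. (2.2), the asymmetry lowers $V$ by at most a fraction $\zeta=0.149\,\eta(1+\eta^2/\pi^2)$ in the hot profile. Where $\zeta<1$, Eq. (2.8) places the resonant $E/T$ between

$$
x_-=0.75\,x_cu^{20/3}\qquad\text{and}\qquad x_+=\frac{1.06\,x_cu^{20/3}}{1-\zeta}.
$$

The function $x^3/(e^{x+\eta}+1)$ is log-concave in $x$, so its minimum on this interval is at an endpoint. Therefore

$$
L\ge\frac{L_0}{1.12}\int du\,S\,I(u),\qquad I(u)=\frac1{u^3}\min_\pm\frac{x_\pm^3}{e^{x_\pm+\eta}+1}.\tag{3.6}
$$

We evaluate $S$ with the unperturbed potential gradient, at the inner end of each integration range. This approximation matters only for BP1.

**Table II.** Lower bounds for a complex mediator and the hot profile, throughout Eq. (3.5).

| Benchmark | $m_\phi$ [MeV] | $\int I\,du$ | $S$ | Lower bound on $L$ [erg/s] |
|---|---|---|---|---|
| BP1 | 5–100 | 0.0033 | 0.108 | $3.7\times10^{52}$ |
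| BP2 | 5–100 | 0.025 | 0.92 | $4.3\times10^{52}$ |
| BP3 | 5–50 | 0.059 | 0.99 | $4.4\times10^{52}$ |

Each entry combines the largest mediator mass, the largest coupling and the least favorable asymmetry. All three still exceed the cooling criterion.

### B. Coverage of the relic target

On the small-coupling branch of the relic target (Case C of Refs. [1,4]), thermal mediators decay into $\nu_4$ with the vacuum mixing angle. For either type of mediator, the production rate per volume with Boltzmann statistics is $\sin^22\theta\,\Gamma_0m_\phi^2TK_1(m_\phi/T)/2\pi^2$. The standard freeze-in integral [20] gives

$$
Y_4=\frac{135\,M_{\rm Pl}\,\Gamma_0\sin^22\theta}{8\pi^3(1.66)\,g_*^{3/2}m_\phi^2}.
$$

Setting $m_4Y_4=0.44$ eV locates the branch at

$$
\lambda^2\simeq\frac{3.9\times10^{-22}}{\sin^22\theta}\left(\frac{g_*}{10.75}\right)^{3/2}\frac{\rm keV}{m_4}\,\frac{m_\phi}{\rm MeV}.\tag{3.7}
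$$

For $g_*=10.75$, the coefficient of $m_\phi/{\rm MeV}$ is $8\times10^{-13}$, $1.3\times10^{-10}$ and $7.8\times10^{-10}$ for BP1, BP2 and BP3.

For $m_\phi\le100$ MeV, these values lie below the upper edges of Eqs. (3.4) and (3.5) by at least a factor of 2.5. That margin accommodates $g_*\le17$, as appropriate for these masses. They lie above the lower edge for $m_\phi\ge12$ MeV in BP1, and for all $m_\phi\ge5$ MeV in BP2 and BP3.

The hot profile thus excludes this branch for $\mu$ and $\tau$ flavor over at least the following ranges of $m_\phi$:

| Mediator | BP1 | BP2 | BP3 |
|---|---|---|---|
| Real | 12–100 MeV | 5–100 MeV | 5–100 MeV |
| Complex | 12–100 MeV | 5–100 MeV | 5–50 MeV |

BP3 is the most relevant case, since it alone satisfies the satellite bound of Ref. [3].

### C. Comment on the electron flavor

The resonance formula (2.6) also holds for $\bar\nu_e$, with $y=1-3Y_e$, wherever $V$ is positive and decreasing. The derivation of Eq. (2.14) does not refer to flavor at all.

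Consequently, a standard profile with $\mu_{\nu_e}$ well above $m_\phi/2$ cannot persist in the presence of a complex mediator, in agreement with Ref. [12]. Reference [5] attributes its stronger $\lambda_{ee}$ limit to such a large chemical potential, so that limit needs revisiting for $m_\phi<2\mu_{\nu_e}$. Both cooling channels then require a background computed with the mediator included. We therefore quote no numerical limit for $\lambda_{ee}$.

## IV. Discussion and Conclusion

The scalar that produces SνDM in the early universe also limits the feedback that would otherwise suppress its resonant emission from a SN. The resulting luminosity stays essentially constant as the coupling is lowered, down to $\lambda=10^{-6}$ at $m_\phi=100$ MeV. The SN constraint thereby extends to smaller couplings than in Ref. [5]. It reaches the small-coupling branch of the relic target in the two flavors where that constraint was weakest. For a real mediator and a hot core, it also excludes mixing angles about 300, 10 and 4 times below the three benchmarks.

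The numerical limits have three main uncertainties.

1. **Core temperature.** The hot profile is a rescaled analytic model, not the simulation used in Ref. [5]. BP3 is not excluded by our cold-profile estimate, and Table II is established only for the hot profile. Equations (2.6), (2.14) and (2.16) can be applied directly to simulated profiles.

2. **Cooling criterion.** We have bounded the lepton-number feedback but have not followed the thermal response of the star. The criterion is an order-of-magnitude one, as in Ref. [5]. It is least secure for emission from the outer layers [9], which here means $m_4=7$ keV.

3. **Scalar self-coupling.** A repulsive term $\lambda_4|\phi|^4$ changes the condensation condition to $2\mu(4\mu^2-m_\phi^2)=\lambda_4n_\phi$ at mean-field level. This raises $\mu$ by at most $(\lambda_4n_\phi)^{1/3}/2$, which is below 4 MeV for $\lambda_4\le10^{-3}$. A much larger quartic would weaken Table II.

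A proto-neutron-star cooling calculation that includes the mediator would address the first two points and extend the limits to the electron flavor.

## Appendix A: Bound on the $\phi$-mediated self-energy

Define $\Pi=2EV_\phi-iE\Gamma_\phi$ for an antineutrino with four-momentum $p$. At order $\lambda^2$ it is a sum of forward-scattering amplitudes. With $w=2p\cdot k$ for each target, $\Pi=\Pi_r+\Pi_n$, where

$$
\Pi_r=\lambda^2\!\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{\bar f}{2k}+\frac{\bar g}{2\epsilon}\right]\frac{w}{w-m_\phi^2+i0},\qquad
\Pi_n=\lambda^2\!\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{f}{2k}+\frac{g}{2\epsilon}\right]\frac{w}{w+m_\phi^2}.\tag{A1}
$$

Here $\bar g=[e^{(\epsilon+2\mu)/T}-1]^{-1}$ describes the scalars that decay into $\bar\nu\bar\nu$. Detailed balance requires it to accompany $\bar f$ in the resonant term. (The two Bose factors appear in the opposite order in Eq. (2.9) of Ref. [5].) For a real mediator, $\mu=0$ and $g=\bar g$. At $m_\phi=\mu=0$, Eq. (A1) gives the known result $V_\phi=\lambda^2T^2/16E$.

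**Nonresonant part.** Since $w\propto E$ and $w\ge0$,

$$
0\le E\,\Pi_n'\le\Pi_n\le\lambda^2\int\frac{d^3k}{(2\pi)^3}\left[\frac f{2k}+\frac g{2\epsilon}\right]\le\delta_nm_4^2 .\tag{A2}
$$

For a complex mediator, the last step uses $\int k(f+\bar f)\,dk=\mu^2/2+\pi^2T^2/6$ and $\epsilon\ge m_\phi$. For a real mediator, the two terms are at most $T^2/48$ and $T^2/24$.

**Resonant part.** With $q=m_\phi^2/4E$, the absorptive part $\gamma=-{\rm Im}\,\Pi_r$ is

$$
\gamma(E)=\frac{\lambda^2qT}{4\pi}\left[\ln\!\left(1+e^{-(q+\mu)/T}\right)-\ln\!\left(1-e^{-(q+E+2\mu)/T}\right)\right].\tag{A3}
$$

Each target contributes a factor $E/(E-E'+i0)$ to Eq. (A1), where $E'$ is the energy at which it is resonant. Hence

$$
\Pi_r(E)=\frac1\pi\int_0^\infty\frac{dE'}{E'}\,\gamma(E')\,\frac{E}{E-E'+i0}.\tag{A4}
$$

For $\mu\ge0$, the function $\gamma$ is analytic in ${\rm Re}\,E'>0$. It vanishes at both ends of the sector $-\pi/3\le\arg E'\le0$, so the contour can be rotated to $\arg E'=-\pi/3$. On that ray ${\rm Re}\,q=|q|/2$, and $|\ln(1\pm z)|\le-\ln(1-|z|)$ gives

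$$
\frac1\pi\int\frac{d|E'|}{|E'|}\,|\gamma|\le-\frac{\lambda^2T}{2\pi^2}\int_0^\infty d|q|\,\ln\!\left(1-e^{-|q|/2T}\right)=\frac{\lambda^2T^2}6 .
$$

On the same ray, $|E/(E-E')|\le2/\sqrt3$ and $|EE'/(E-E')^2|\le1$. Thus, for every $E$ and $m_\phi$,

$$
|\Pi_r|\le\frac{\lambda^2T^2}5,\qquad |E\,\Pi_r'|\le\frac{\lambda^2T^2}5.\tag{A5}
$$

**Effect on the resonance.** The crossing condition is $2EV+{\rm Re}\,\Pi=m_4^2$, so $E=E_r(1-{\rm Re}\,\Pi/m_4^2)$. Repeating the change of variables in Eq. (2.6) gives the extra factor

$$
Z=\frac{m_4^2}{m_4^2-{\rm Re}\,\Pi+E\,{\rm Re}\,\Pi'}.
$$

Equations (A2) and (A5) now imply Eq. (2.8). In both coupling windows the denominator of $Z$ is positive at every root, so the resonant energy is unique.

Finally, Eq. (A3) gives $\gamma\le\lambda^2T^2/[4\pi e\,(1-e^{-E/T})]$. The fractional width $\Gamma_\phi/\Delta=2\gamma/m_4^2$ is therefore below 4% for $E\ge T$ in both windows. The weak width is much smaller, and the coherent crossing length $|\kappa|^{-1/2}$ is of order centimetres. The thin-layer approximation of Sec. II B holds up to corrections of this size.

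## Appendix B: The luminosity integrals

Expanding the Fermi factor in Eq. (3.3) gives

$$
J(x_c)=\sum_{n\ge1}(-1)^{n+1}n^{-2.7}\,\Gamma(2.7,nx_c),\qquad J(0)=1.36,
$$

where $\Gamma(a,z)$ is the upper incomplete gamma function.

The saturation factor can be written $S(\tau)=\int_0^1dc\int_0^1dt\,e^{-2\tau t/c}$, so it is decreasing and convex. It behaves as $1-\tau(0.923-\ln2\tau)$ at small $\tau$ and as $1/4\tau$ at large $\tau$. For the profile (3.1),

$$
\tau=\tau_cu^{-4}=\tau_c\,(x_c/x)^{3/5},\qquad \tau_c=1.27\times10^{11}\sin^22\theta .
$$

The mean of $x^{-3/5}$ with the weight of $J$ is 0.64 at $x_c=0$ and decreases with $x_c$. Jensen's inequality then gives the bound used in Table I:

$$
\bar S\ge S\!\left(\tau_c\min\{1,\ 0.64\,x_c^{3/5}\}\right).
$$

For Table II, $\mu_{\max}$ is rounded up to 54 MeV for $m_\phi\le100$ MeV and to 30 MeV for $m_\phi\le50$ MeV. The integrand of Eq. (3.6) takes the following values at five equally spaced points.

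| Benchmark | Range of $u$ | $I(u)$ |
|---|---|---|
| BP1 | 1.4–1.8 | 0.0022, 0.0049, 0.0092, 0.0138, 0.0071 |
| BP2 | 1.0–1.4 | 0.009, 0.032, 0.078, 0.118, 0.030 |
| BP3 | 1.0–1.2 | 0.595, 0.553, 0.250, 0.067, 0.010 |

The trapezoidal rule gives the integrals in Table II. Emission from outside these ranges is discarded.
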